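\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{\mathbb M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title[Sharp rates for the magnetohydrodynamics system]{Sharp rates for approximations of the three-dimensional magnetohydrodynamics system forced by space-time white noise}
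\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-dimensional magnetohydrodynamics system forced by space-time white noise is a singular stochastic PDE. Yamazaki (arXiv:2002.12732) showed that its spatial discretizations, corrected by 32 drift terms, converge in probability. We determine the rate. For initial data in $\cC^{-1/2}$ and mesh size $\eps$, the error in $\cC^{-z}$ is at most $\eps^{\min\{z-1/2,\,1\}-\kappa}$ for all $z>\frac12$ and $\kappa>0$, uniformly up to any time before the explosion. The bound holds with probability tending to one, and almost surely for $\eps=1/n$ with $n$ large. Viscosity, resistivity and the correlation of the two noises are arbitrary, and rougher data are covered with an explicit rate. Both exponents are optimal. In particular, even the spectral scheme can fail to exceed order one in every negative H\"older norm.
\end{abstract}

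\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation from physics}

The magnetohydrodynamics (MHD) system, which goes back to Alfv\'en \cite{A42}, governs the velocity and the magnetic field of a conducting fluid. Physicists often drive such equations by a space-time white noise (STWN), the centered Gaussian field with covariance $\delta(t-t')\delta(x-x')$. Forster, Nelson and Stephen \cite{FNS77} applied the renormalization group to the randomly forced Navier-Stokes (NS) equations, and Camargo and Tasso \cite{CT92} to the MHD system. They found that the Fourier modes above a cut-off act on the remaining ones as an additional viscosity and resistivity. A numerical scheme discards the same modes. This paper measures the resulting error.

We use the following spaces on $\TT^3=(\mathbb R/2\pi\mathbb Z)^3$. Fix a smooth even $\rho:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Let $S_\ell$ be the Fourier multiplier $\rho(2^{-\ell}|k|)$, let $\Delta_0\triangleq S_0$, and let $\Delta_\ell\triangleq S_\ell-S_{\ell-1}$ for $\ell\geq1$. The H\"older-Besov space $\cC^{-z}$ has the norm
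\[
\|v\|_{-z}\triangleq\sup_{\ell\geq0}2^{-\ell z}\|\Delta_\ell v\|_\infty .
\]
The solution of the heat equation on $\TT^3$ forced by STWN lies in $\cC^{-z}$ only for $z>\frac12$. Hence the quadratic terms of the MHD system have no classical meaning.

\subsection{Relevant mathematical results}

Let $\nu,\eta>0$ be the viscosity and the resistivity. Let $\cP$ be the Leray projection, set to zero on the constant mode. In the normalization of \cite{Y20}, the system reads
\begin{equation}\label{MHD}
\begin{split}
\partial_tu-\nu\Delta u&=-\tfrac12\cP\operatorname{div}(u\otimes u-b\otimes b)+\cP\xi_u,\\
\partial_tb-\eta\Delta b&=-\tfrac12\cP\operatorname{div}(b\otimes u-u\otimes b)+\cP\xi_b ,
\end{split}
\end{equation}
where the divergence acts on the second index. Here $\xi_u,\xi_b$ are jointly Gaussian $\mathbb R^3$-valued STWNs with $\E[\xi_u^i(t,x)\xi_b^j(t',x')]=\varrho\,\delta_{ij}\delta(t-t')\delta(x-x')$ and $\varrho\in[-1,1]$. With $y=(u,b)$ we abbreviate \eqref{MHD} as
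\[
\partial_ty+\bar Ay=\bar BN(y,y)+\cP\xi .
\]
Thus $\bar A=-\operatorname{diag}(\nu,\eta)\Delta$, $\bar B=-\frac12\cP\operatorname{div}$, and $N$ is the symmetric bilinear map with $N(y,y)=(u\otimes u-b\otimes b,\ b\otimes u-u\otimes b)$.

Da Prato and Debussche \cite{DD02} solved the two-dimensional NS equations forced by STWN. Dimension three became accessible through regularity structures \cite{H14} and paracontrolled distributions \cite{GIP15}. Local solutions were constructed by Zhu and Zhu \cite{ZZ15} for the NS equations, and by Yamazaki \cite{Y23} for \eqref{MHD} with $\nu=\eta=\varrho=1$.

Discretizations of such equations may need correction terms, as Hairer and Maas \cite{HM12} proved for one-dimensional Burgers-type equations. For that class, Hairer, Maas and Weber \cite{HMW14} obtained the rate $\frac16$ in the uniform norm, and Hairer and Matetski \cite{HM16} the optimal rate $\frac12$, both up to an arbitrarily small loss. In three dimensions, corrected discretizations were shown to converge in probability by Zhu and Zhu \cite{ZZ17} for the NS equations and by Yamazaki \cite{Y20} for \eqref{MHD} with $\nu=\eta=\varrho=1$. Neither theorem has a rate, although \cite[Remark 1.4]{ZZ17} states without proof that some positive rate can be extracted.

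The closest recent result is due to Gerencs\'er, Hsu and Steele \cite{GHS26}. They showed that the KPZ equation with mollified noise converges at the sharp rate $\frac12$, whereas tracking exponents in the standard theory gives $\frac1{10}$, and they identified the limiting fluctuations. They left discretizations to future work. For time discretizations of equations with function-valued solutions, see \cite{DGK26}. We know of no sharp rate for the three-dimensional NS or MHD equations forced by STWN.

\subsection{Statement of main results}

\begin{define}\label{def}
Let $f:\mathbb R^3\to[c_f,\infty)$, $c_f>0$, be even, with $f(0)=1$ and $|\nabla^l(f-1)(x)|\lesssim|x|^{1-l}$ for $0\leq l\leq4$ and $0<|x|_\infty\leq3$. Let $g\in C^\infty(\mathbb R;\mathbb C)$ satisfy $g(0)=\ii$ and $g(-x)=-\overline{g(x)}$. Let $h_u,h_b$ be real, even, bounded and supported in $\{|x|_\infty\leq\frac12\}$, with $|h_u(x)-1|+|h_b(x)-1|\lesssim|x|$. For $\eps\in(0,1)$ define the multipliers
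\begin{align*}
Q_\eps(k)&\triangleq1_{|\eps k|_\infty\leq1},& A_\eps(k)&\triangleq|k|^2f(\eps k)\operatorname{diag}(\nu,\eta),\\
D^\eps_j(k)&\triangleq k^jg(\eps k^j),& H_\eps(k)&\triangleq\operatorname{diag}(h_u(\eps k),h_b(\eps k)).
\end{align*}
Let $B_\eps$ be $Q_\eps\bar B$ with each $\partial_j$ replaced by $D_j^\eps$. The \emph{spectral scheme} is the choice $f\equiv1$, $g\equiv\ii$, $h_u=h_b=1_{|x|\leq1/2}$.
\end{define}

The approximation of \eqref{MHD} is the finite-dimensional system
\begin{equation}\label{scheme}
\partial_ty^\eps+A_\eps y^\eps=B_\eps\big(N(y^\eps,y^\eps)+C_\eps(t)y^\eps\big)+H_\eps\cP\xi,\qquad y^\eps(0)=Q_\eps y_0^\eps .
\end{equation}
To define the drift, let $X^\infty$ be the stationary solution of $(\partial_t+A_\eps)X^\infty=H_\eps\cP\xi$ with zero spatial mean. For a constant vector $\mathsf v\in\mathbb R^6$, put
\begin{equation}\label{drift}
C_\eps(t)\mathsf v\triangleq-4\int_0^t\E\,N\big(X^\infty(r),e^{-rA_\eps}B_\eps N(X^\infty(0),\mathsf v)\big)\,dr .
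\end{equation}
It vanishes by parity if $g$ is even. We also let $\bar y^\eps$ be the classical solution of
\begin{equation}\label{mollified}
\partial_t\bar y^\eps+\bar A\bar y^\eps=\bar BN(\bar y^\eps,\bar y^\eps)+H_\eps\cP\xi,\qquad\bar y^\eps(0)=y_0 .
\end{equation}
In \cite{Y23,Y20}, the solution of \eqref{MHD} is by definition the limit of $\bar y^\eps$.

\begin{remark}
Definition \ref{def} contains all the schemes of \cite[Definition 1.1]{Y20}, after rescaling $\eps$ so that the constant $L_0$ there equals one. The projection $Q_\eps$ expresses the convention $f=+\infty$ outside a cube. Written in components, \eqref{drift} gives the 32 drift terms generated by the renormalized products of \cite[Section 2.1.2]{Y20}. In the equation for $b^\eps$ displayed in the introduction of \cite{Y20}, the first four constants of each bracket have the opposite sign. We take this to be a misprint and follow the products.
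\end{remark}

\begin{theorem}\label{main}
Let $\nu,\eta>0$, $\varrho\in[-1,1]$ and $\alpha\in(\frac12,1)$, and let $y_0\in\cC^{-\alpha}$ be divergence-free. There are a random time $\tau>0$ and a process $y:[0,\tau)\to\cC^{-\alpha}$, with $\lim_{t\nearrow\tau}\|y(t)\|_{-\alpha}=\infty$ if $\tau<\infty$, such that the following holds for all $f,g,h_u,h_b$ and every random time $\sigma<\tau$.
\begin{enumerate}
\item $\sup_{[0,\sigma]}\|\bar y^\eps-y\|_{-\alpha}\to0$ in probability, so $y$ is the maximal solution of \eqref{MHD}.
\item Let $y_0^\eps\to y_0$ in $\cC^{-\alpha}$, $z>\alpha$ and $\theta<\min\{z-\alpha,\,2-2\alpha\}$. There is an a.s. finite $\Gamma$ such that, with probability tending to one, $y^\eps$ exists on $[0,\sigma]$ and
\begin{equation}\label{rate}
\sup_{t\in[0,\sigma]}\|y^\eps(t)-y(t)\|_{-z}\leq\eps^\theta+\Gamma\|y_0^\eps-y_0\|_{-\alpha}.
\end{equation}
Along any sequence $\eps_n=O(n^{-c})$, $c>0$, this holds a.s. for all large $n$.
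\item If $y_0\in\cC^{-\alpha}$ for every $\alpha>\frac12$, then $(y,\tau)$ does not depend on $\alpha$. For $y_0^\eps=y_0$, part (2) then holds whenever
\[
z>\tfrac12\quad\text{and}\quad\theta<\min\{z-\tfrac12,\,1\}.
\]
\end{enumerate}
\end{theorem}

Neither exponent in part (3) can be improved.

\begin{theorem}\label{lower}
Let $y_0^\eps=y_0=(u_0,b_0)\in\cC^{-1/2}$ be divergence-free, let $0<\sigma<\tau$ and $z>\frac12$, and put $\mathcal E_z(\eps)\triangleq\sup_{[0,\sigma]}\|y^\eps-y\|_{-z}$.
\begin{enumerate}
\item There is $c>0$ such that $\mathbb P(\mathcal E_z(\eps)\geq c\,\eps^{z-1/2})\to1$ for every scheme.
\item Consider the spectral scheme with $\nu=\eta=1$ and $u_0=-b_0$. Suppose either that $|\varrho|<1$, or that $\varrho=1$ and $\liminf_\ell2^{-\ell/2}\|\Delta_\ell u_0\|_{L^2}>0$. Then
\[
\frac{\log\mathcal E_z(\eps)}{\log\eps}\to\min\{z-\tfrac12,\,1\}\quad\text{in probability}.
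\]
\end{enumerate}
\end{theorem}

Part (2) applies to independent noises with $y_0=0$, and to the noise of \cite{Y20} with $u_0=-b_0=\sum_\ell2^{\ell/2}\cos(2^\ell x^1)\,(0,1,0)$. The barrier at order one is nonlinear: it is the eddy viscosity of the discarded modes. Some assumption is needed, because for $\varrho=1$ and $y_0=0$ one has $u=b$ and the system is linear.

\begin{remark}
The theorem of \cite{Y20} uses the same space for the data and the error. Our proof shows that $y^\eps-y-l^\eps\to0$ in $\cC^{-\alpha}$ itself, uniformly on $[0,\sigma]$, where $l^\eps(t)\triangleq e^{-tA_\eps}Q_\eps y_0^\eps-e^{-t\bar A}y_0$ is the error of the free evolution. This deterministic term tends to zero in $\cC^{-\alpha}$ uniformly away from $t=0$. However, $\|l^\eps(0)\|_{-\alpha}\geq\limsup_\ell2^{-\ell\alpha}\|\Delta_\ell y_0\|_\infty$, which may be positive. The condition $z>\alpha$ in \eqref{rate} is therefore needed in general.
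\end{remark}

\begin{remark}
The proof of Theorem \ref{main} uses no property of $N$ besides bilinearity, so it covers the NS schemes of \cite{ZZ17} as well. Unlike \cite{GHS26}, we lose an arbitrarily small power of $\eps$ and do not identify a limit of the rescaled error. We do not claim that the exponent $2-2\alpha$ for rough data is optimal.
\end{remark}

The proof is a backward error analysis. We express the frequencies above a small power of $1/\eps$ in terms of the lower ones. We then show that a bounded solution of one scheme is close to an exact solution of another scheme with slightly perturbed data.

The expansion is estimated scale by scale through an effective force, an idea of Polchinski \cite{P84} brought to SPDEs by Kupiainen \cite{K16} and Duch \cite{D21}. The use of the Gaussian Poincar\'e inequality for the centered terms is borrowed from \cite{LOTT24,HS24}. Measuring differences in a weaker scale than the objects themselves is also the starting point of \cite{GHS26}. That cut-off errors are governed by the first irrelevant terms is a principle of Symanzik \cite{S83}. The norms below use only $L^1$ bounds on the kernels, which allows sharp cut-offs and the Leray projection.

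Section \ref{sec2} proves Theorem \ref{main} and Section \ref{sec3} proves Theorem \ref{lower}. The Appendix contains standard tools, the linear estimates, and a table of notation.

\section{Proof of Theorem \ref{main}}\label{sec2}

\subsection{Constructions of solutions}

\subsubsection{Schemes and their expansions}

Fix $T,R\geq1$. A \emph{scheme} $\fs$ consists of the following:
\begin{itemize}
\item a parameter $\eps_\fs\in(0,1)$;
\item the operators $Q,A,B$ of Definition \ref{def} with this parameter, built either from $(f,g)$ or from $(1,\ii)$;
\item a multiplier $H=\operatorname{diag}(H_u,H_b)$ whose symbols are real, even, bounded by $C_0$, and supported in $\{|\eps_\fs k|_\infty\leq\frac12\}$.
\end{itemize}
Its drift $C$ is given by \eqref{drift}. We call $(\fs,\fs')$ an \emph{$\eps$-pair} if
\[
\eps^2\leq\eps_\fs,\eps_{\fs'}\leq\eps\quad\text{and}\quad|H(k)-H'(k)|\leq C_0\eps|k| .
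\]
Here $C_0$ is a large constant depending on $h_u,h_b$. Primes denote the objects of $\fs'$, and $\delta$ denotes a difference, as in $\delta H=H-H'$. All constants are uniform over $\eps$ and over $\eps$-pairs.

We write $K=K_j=2^j$ and $\Lambda=2^\ell$. For a random quantity $\Xi\geq0$, the notation $\Xi\prec\fa$ means that
\[
\|\Xi\|_{L^p(\Omega)}\leq C_{p,\kappa}(K/\eps)^\kappa\fa\quad\text{for all }p<\infty,\ \kappa>0 .
\]
Here $K$ is replaced by $\Lambda$ if $\Xi$ is indexed by $\ell$ only, and by $1$ if it carries no scale. Suprema over parameters are taken inside the $L^p(\Omega)$ norm, using measurable majorants if necessary.

We need complex data and a force. A \emph{datum} at time $s\in[0,T]$ is a pair $d=(a,\mu)\in\cC^{-\alpha}\times L^1([s,T];\cC^{-\alpha})$, and $\|d\|$ is the sum of the two norms. Consider
\begin{equation}\label{forced}
\partial_ty+Ay=B\big(N(y,y)+C(t)y\big)+Q\mu+H\cP\xi,\qquad y(s)=Qa .
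\end{equation}
We split its solution as
\[
y=\cL d+O^s+v[d].
\]
Here $\cL d$ solves the linear equation without noise, $O^s$ is the stochastic convolution started at time $s$, and $v[d]$ is the \emph{nonlinear part}. Pathwise, $v[d]$ solves a polynomial ODE, so it is holomorphic in $d$ where it exists.

It is convenient to work on the torus $\MM\triangleq(\mathbb R/3T\mathbb Z)\times\TT^3$, with the white noise $\xi|_{[0,3T)}$. Let $X$ be the solution of $(\partial_t+A)X=H\cP\xi$ on $\MM$ with zero spatial mean. Then $O^s(t)=X(t)-e^{-(t-s)A}X(s)$. Let $G$ be convolution in time with $G(r)\triangleq1_{[0,T]}(r)e^{-rA}Q$, and let $J\triangleq GB$. The operator $J$ annihilates functions of time alone. For $s\leq t\leq T$, put
\[
\chi\triangleq1_{[s,t]},\qquad w\triangleq G(\cdot-s)(a-X(s))+G\mu,\qquad\cN(y)\triangleq\chi\big(N(y,y)+Cy\big).
\]
The solutions of \eqref{forced} on $[s,t]$ are exactly the restrictions of the bounded solutions of $y=X+w+J\cN(y)$ on $\MM$.

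Let $\Theta_j$ be the multiplier $\rho(4^{-j}\omega)$ in the time frequency $\omega$. Define
\[
P_{\leq j}\triangleq\Theta_jS_j,\qquad P_{>j}\triangleq1-P_{\leq j},\qquad P_j\triangleq P_{\leq j}-P_{\leq j-1},\qquad P_0\triangleq P_{\leq0}.
\]
A superscript $\circ$ means that the spatial mean is removed as well. Let $\cV_j$ be the space of trigonometric polynomials with spectrum in $\mathfrak B_j\triangleq\{|k|\leq2K,\ |\omega|\leq2K^2\}$.

Choose $M=2^{j_0}\in[2,\eps^{-1/2}]$ and $\beta\in[\alpha,1)$, and put $\lambda\triangleq M^{\beta-1}$. Given low-frequency parts $\varphi^n\in\cV_{j_0}$, set $Y^0\triangleq0$, $Y^1\triangleq\varphi^1+P_{>j_0}(X+w)$, and for $n\geq2$,
\begin{equation}\label{expansion}
F^n\triangleq\chi\sum_{n_1+n_2=n}N(Y^{n_1},Y^{n_2})+\chi CY^{n-2},\qquad Y^n\triangleq\varphi^n+P_{>j_0}JF^n .
\end{equation}
The next proposition is the main estimate. It is proved in Subsection \ref{sec22}.

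\begin{proposition}\label{key}
Let $(\fs,\fs')$ be an $\eps$-pair and $\theta\in[0,2-2\alpha)$. Let the parameters $(s,t,d,(\varphi^n),(\varphi'^n))$ range over a possibly random set on which $\|d\|\leq R$ and, uniformly,
\begin{equation}\label{hyp}
\|\varphi^n\|_\infty+\|\varphi'^n\|_\infty\prec M\lambda^n,\qquad\|\delta\varphi^n\|_\infty\prec M\lambda^n(\eps M)^\theta .
\end{equation}
Then, uniformly on this set, for each $n$ and all $j\geq j_0$,
\begin{align}
\|P^\circ_{\leq j+1}F^n\|_\infty+(\eps K)^{-\theta}\|P^\circ_{\leq j+1}\delta F^n\|_\infty&\prec M^2(K/M)^{2\alpha}\lambda^n,\label{Fbound}\\
\|Y^n\|_\infty&\prec\eps^{-3}\lambda^n .\label{Ybound}
\end{align}
For \eqref{Fbound}, the hypothesis \eqref{hyp} is needed only for indices smaller than $n$.
\end{proposition}

We record two consequences. Combine \eqref{Fbound} with \eqref{Jbound} and sum over $K\gtrsim\Lambda\vee M$. The sum converges because $2\alpha+\theta<2$, and gives
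\begin{equation}\label{high}
\|\Delta_\ell\,\delta(P_{>j_0}JF^n)\|_\infty\prec\Lambda\Big(\frac{\Lambda\vee M}M\Big)^{2\alpha-2}\big(\eps(\Lambda\vee M)\big)^\theta\lambda^n .
\end{equation}
The same bounds give $\|\delta(P_{\leq j_0}JF^n)\|_\infty\prec M^3\eps^\theta$. Therefore
\begin{equation}\label{block}
\|\Delta_\ell\,\delta(JF^n)\|_\infty\prec M^3\Lambda^{2\alpha-1}(\eps\Lambda)^\theta .
\end{equation}

\subsubsection{Comparison of two schemes}

Put $\vartheta(z)\triangleq\min\{z+1-2\alpha,\,2-2\alpha\}$.

\begin{proposition}\label{shadow}
Let $\kappa\in(0,1)$. For every $\eps$-pair there is an event, whose complement has probability $O(\eps^p)$ for every $p$, on which the following holds. Let $0\leq s\leq t\leq T$ and $\|d\|\leq R$. Suppose that $v'[d]$ exists on $[s,t]$ with $\sup_{[s,t]}\|v'[d]\|_{-\alpha}\leq R$. Then there is a datum $\tilde d$ such that $v[\tilde d]$ exists on $[s,t]$ and, for all $z\geq2\alpha-1$,
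\begin{equation}\label{shadowbound}
\|\tilde d-d\|\leq\eps^{2-2\alpha-\kappa},\qquad\sup_{[s,t]}\|v[\tilde d]-v'[d]\|_{-z}\leq\eps^{\vartheta(z)-\kappa}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\eps$ is small. Take $\beta=\frac{1+\alpha}2$, a dyadic $M\in(\frac12\eps^{-\kappa/10},\eps^{-\kappa/10}]$, and $\theta=(2-2\alpha-\frac\kappa{10})\vee0$. Choose $n_*$, independent of $\eps$, with $\lambda^{n_*-1}\leq\eps^{14}$. Let $\cX\triangleq L^1([s,T];L^\infty(\TT^3))$.

Apply Proposition \ref{key}, with the exponents $\theta$ and $0$, to the parameters
\[
\varphi^1=\varphi'^1=\varphi,\quad\|\varphi\|_\infty\leq M^\beta,\qquad\varphi^n=\varphi'^n=0\quad(n\geq2).
\]
We enlarge $R$ there so as to include all data $(a,\mu+\psi)$ with $\|\psi\|_\cX\leq2$. Put
\[
Y\triangleq\sum_{n\leq n_*}Y^n,\qquad F\triangleq\sum_{2\leq n\leq n_*}F^n,\qquad\cR\triangleq B(F-\cN(Y)).
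\]
The difference $\cN(Y)-F$ consists of the terms $\chi N(Y^{n_1},Y^{n_2})$ with $n_1+n_2>n_*$ and of $\chi C(Y^{n_*-1}+Y^{n_*})$. By \eqref{Ybound} and \eqref{Gbound},
\begin{equation}\label{residual}
\|\cR\|_\infty\prec\eps^{-2}\eps^{-6}\lambda^{n_*-1}\leq\eps^6 .
\end{equation}
By Markov's inequality, outside an event of probability $O(\eps^p)$ each bound $\Xi\prec\fa$ used below holds in the form $\Xi\leq\eps^{-\kappa'}\fa$, with $\kappa'>0$ as small as we wish. Only $O(\log\frac1\eps)$ values of $\ell$ occur. The rest of the proof is deterministic.

\emph{Step 1: exact solutions of the high-frequency equation.} Steps 1 and 2 concern $\fs'$ alone, and we omit the primes. Let $w$ correspond to $(a,\mu)$, and indicate the force in brackets. By \eqref{expansion},
\[
Y[\mu+\psi]=\varphi+P_{>j_0}\Big(X+w+G\big(\psi+\cR[\mu+\psi]\big)+J\cN(Y[\mu+\psi])\Big).
\]
The map $\psi\mapsto-\cR[\mu+\psi]$ is a continuous polynomial from $\cX$ to $\cX$, bounded by $\eps^5$ on the unit ball. By Lemma \ref{cauchy} it is a contraction of the ball of radius $\frac12$. Let $\psi$ be its fixed point. Then $\|\psi\|_\cX\leq\eps^5$, and $Y^*\triangleq Y[\mu+\psi]$ solves
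\begin{equation}\label{H}
Y^*=\varphi+P_{>j_0}\big(X+w+J\cN(Y^*)\big).
\end{equation}
By the uniform contraction principle, $Y^*\in L^\infty(\MM)$ is continuous in $(t,\varphi)$ and holomorphic under perturbations of $\mu$ in $\cX$.

Let $\cK(y)e\triangleq P_{>j_0}J\chi(2N(y,e)+Ce)$. We claim that $1-\cK(Y^*)$ is invertible on $L^\infty(\MM)$. Differentiating \eqref{H} with respect to $\mu$ shows that its range contains $P_{>j_0}G\cX$. The range therefore contains $\cK(Y^*)e$, and hence $e$, for every $e$. Moreover $\cK(Y^*)$ is compact, since it maps bounded sets to functions that have finitely many spatial modes and are uniformly Lipschitz in time. The Fredholm alternative proves the claim.

\emph{Step 2: the given solution is of this form.} Let $y$ be the given solution and $v$ its nonlinear part. For $r\in[s,t]$, a subscript $r$ indicates that $t$ is replaced by $r$. Put $y_r\triangleq X+w+J\cN_r(y)$ and $\varphi_r\triangleq P_{\leq j_0}y_r$. Duhamel's formula gives
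\[
J\cN_r(y)=\chi_rv+G(\cdot-r)v(r)-e^{-TA}(\chi_rv)(\cdot-T).
\]
With Lemma \ref{linear}, this shows that $\|\varphi_r\|_\infty\prec M^\alpha$, uniformly over all solutions under consideration. Hence $\|\varphi_r\|_\infty\leq M^\beta$ on our event.

Let $Y_r^*$ be given by Step 1 for $(r,\varphi_r)$. Both $y_r$ and $Y_r^*$ solve \eqref{H} and are continuous in $r$, and they agree at $r=s$. Their difference satisfies
\[
\big(1-\cK_r(\tfrac12(y_r+Y_r^*))\big)(y_r-Y_r^*)=0 .
\]
This operator is norm-continuous in $r$, and it is invertible wherever $y_r=Y_r^*$. So the set of such $r$ is open and closed, and $y_t=Y_t^*$.

Now restore the primes and put $\varphi\triangleq\varphi_t$. From here on, all objects of both schemes are computed with this $\varphi$ and the datum $(a,\mu+\psi)$. Since $\psi=-\cR'$, we have shown that
\begin{equation}\label{given}
\varphi=P_{\leq j_0}(X'+w'+J'F'),\qquad v'[d]=J'F'-G'\cR'\ \text{ on }[s,t].
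\end{equation}

\emph{Step 3: change of scheme.} By \eqref{expansion} and \eqref{given}, the expansion of $\fs$ satisfies
\[
Y=E+X+w+G\cR+J\cN(Y),\qquad E\triangleq-P_{\leq j_0}\delta(X+w+JF).
\]
Here $E\in\cV_{j_0}$, $QE=E$ and $\|E\|_\infty\prec M^3\eps^\theta$. Hence $\|(\partial_t+A)E\|_\infty\prec M^5\eps^\theta$. Thus $Y$ solves \eqref{forced} on $[s,t]$ with the datum
\[
\tilde d\triangleq\big(a+E(s),\ \mu+\psi+\cR+\chi(\partial_t+A)E\big),
\]
and the first bound in \eqref{shadowbound} follows.

The nonlinear part of $Y$ is $v[\tilde d]=JF-G\cR$. We use \eqref{residual} and \eqref{block}, the latter with the exponent $\theta$ if $\eps\Lambda\leq1$ and with the exponent $0$ otherwise. This gives
\[
\sup_{[s,t]}\|\Delta_\ell(v[\tilde d]-v'[d])\|_\infty\leq\eps^{-\kappa}\Lambda^{2\alpha-1}(1\wedge\eps\Lambda)^{2-2\alpha},
\]
which implies the second bound.
\end{proof}

\subsubsection{Construction of the solution to \eqref{MHD}}

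Let $\fr_q$ be the spectral scheme with parameter $2^{-q}$, and index its objects by $q$. Its drift vanishes, and $(\fr_q,\fr_{q+1})$ is a $2^{-q}$-pair. Let $\bar\cL$ and $\bar O^s$ be the linear evolution and the stochastic convolution of the exact system.

For $z>\frac12$, Lemma \ref{linear} gives $\sup_{s\leq t\leq T}\|\delta O^s(t)\|_{-z}\prec\eps^{(z-1/2)\wedge1}$ for any $\eps$-pair. Summing over $q$, we find that every scheme of Definition \ref{def} satisfies
\begin{equation}\label{OU}
\sup_{0\leq s\leq t\leq T}\|O^s(t)-\bar O^s(t)\|_{-z}\prec\eps^{(z-1/2)\wedge1}.
\end{equation}
The function $\hat y_q[d]\triangleq\bar\cL d+O_q^s+v_q[d]$ solves
\[
\partial_t\hat y_q+\bar A\hat y_q=B_qN(Q_q\hat y_q,Q_q\hat y_q)+\mu+H_q\cP\xi,\qquad\hat y_q(s)=a ,
\]
so it can be restarted from its value at any later time. Let $d_0\triangleq(y_0,0)$, a datum at time $0$.

\begin{proposition}\label{construction}
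The following holds almost surely.
\begin{enumerate}
\item For all $T,R$ and $z_0\in(2\alpha-1,\alpha]$, there are $q_0$ and $t_0>0$ with the following property. For $q\geq q_0$, $s\in[0,T]$ and $\|d\|\leq R$, the function $v_q[d]$ exists on $[s,(s+t_0)\wedge T]$, and $\|v_q[d]\|_{-z_0}\leq2$ there.
\item There is $\tau>0$ such that $\hat y_q[d_0]$ converges in $\cC^{-\alpha}$, locally uniformly on $[0,\tau)$, to a limit $y$. If $\tau<\infty$, then $\|y(t)\|_{-\alpha}\to\infty$ as $t\nearrow\tau$.
\item For $\sigma<\tau\wedge T$ there is $\Gamma<\infty$ such that, for all large $q$ and $\|d-d_0\|\leq1/\Gamma$, the function $v_q[d]$ exists on $[0,\sigma]$ and
\[
\sup_{[0,\sigma]}\|v_q[d]-v_q[d_0]\|_{-\alpha}\leq\Gamma\|d-d_0\| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to treat countably many $T,R,z_0$. Put $\fe_q\triangleq2^{-q\vartheta(z_0)/2}$. By the Borel-Cantelli lemma, the conclusion of Proposition \ref{shadow}, with radius $R+3$ and $\kappa=\vartheta(z_0)/2$, holds for all pairs $(\fr_q,\fr_{q+1})$ with $q\geq q_0$. We may assume that $\sum_{q\geq q_0}\fe_q\leq1$. We prove by induction on $q$ that, on $[s,(s+t_0)\wedge T]$,
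\[
\|d\|\leq R+\sum_{i\geq q}\fe_i\quad\Longrightarrow\quad\|v_q[d]\|_{-z_0}\leq1+\sum_{q_0\leq i<q}\fe_i .
\]
For $q=q_0$ we have a fixed finite-dimensional ODE, in which $\cL d+O^s$ is bounded uniformly in $s$ and $d$. So the statement holds for a small $t_0$.

Assume the statement for $q$, and let $d$ satisfy the condition for $q+1$. As long as $\|v_{q+1}[d]\|_{-z_0}\leq3$, this function lies within $\fe_q$ of some $v_q[\tilde d]$ with $\|\tilde d-d\|\leq\fe_q$. It therefore obeys the claimed bound, which is at most $2$. By continuity it never reaches $3$. This proves (1).

By (1) with radius $2R$ and Lemma \ref{cauchy}, on the same short intervals the maps $d\mapsto v_q[d]$ are $2$-Lipschitz on the ball of radius $R$. Proposition \ref{shadow} then gives $\|v_{q+1}[d]-v_q[d]\|_{-\alpha}\leq3\fe_q$ for $\|d\|\leq R-1$. Together with \eqref{OU}, this shows that $\hat y_q[(a_q,0)]$ converges uniformly on $[s,(s+t_0)\wedge T]$ whenever $a_q\to a$ in $\cC^{-\alpha}$ and $\|a\|_{-\alpha}<R-1$.

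Let $\tau$ be the supremum of the times up to which $\hat y_q[d_0]$ converges uniformly. Then $\tau>0$. If $\tau<\infty$ and $\|y(t)\|_{-\alpha}$ did not tend to infinity, we could restart within distance $t_0$ of $\tau$ and continue past $\tau$. This proves (2).

Finally, $\hat y_q[d_0]$ is bounded on $[0,\sigma]$ uniformly for large $q$. Part (3) follows by composing finitely many of the short-time Lipschitz maps.
\end{proof}

\subsection{Convergence of renormalization terms}\label{sec22}

This subsection proves Proposition \ref{key}. Fix an $\eps$-pair and $\theta\in[0,2-2\alpha)$. Note that $\theta<1$.

\subsubsection{The effective force}

Write $C=\mathbf c+\gamma$ on $[0,T]$, with the constant $\mathbf c$ of Lemma \ref{self}. We treat $\chi$ and $\gamma$ as additional fields. Thus $\Phi=(\varphi,\varphi_\chi,\varphi_\gamma)$ denotes a triple whose last two entries depend on time only, and
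\begin{equation}\label{bare}
\cN(\Phi)\triangleq\varphi_\chi N(\varphi,\varphi)+(\varphi_\chi^2\mathbf c+\varphi_\chi\varphi_\gamma)\varphi .
\end{equation}
For $\Phi=(y,\chi,\gamma)$ this is the earlier $\cN(y)$.

Fix a large integer $I$, which will tend to infinity. No constant below depends on it. Put $Z_i\triangleq P_i(X+w,\chi,\gamma)$ and $J_i\triangleq P_iJ$, the latter with values in the first entry. Put $Z_{>j}\triangleq\sum_{j<i\leq I}Z_i$, and define $J_{>j}$ and $X_{>j}$ in the same way. The \emph{effective force} is the formal series obtained by iterating
\begin{equation}\label{effective}
F_j[\Phi]=\cN\big(\Phi+Z_{>j}+J_{>j}F_j[\Phi]\big),\qquad0\leq j\leq I .
\end{equation}

Each term of the series has a \emph{type} $\iota=(m,m_X,m_w,m',m'')$, defined as follows:
\begin{itemize}
\item $m$ counts the factors $\varphi$, and $m'$ the factors $\varphi_\chi,\varphi_\gamma$;
\item $m_w$ counts the factors $w$, and $m''$ the factors $\chi,\gamma$ coming from $Z_{>j}$;
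\item $m_X$ is the number of factors $X$, plus twice the number of uses of the second summand of \eqref{bare}.
\end{itemize}
The \emph{degree} is $m+m_X+m_w\geq2$. There are finitely many terms of each degree, and \eqref{effective} determines them uniquely from those of lower degree. Let $F_j^\iota$ be the part of type $\iota$, and define its \emph{dimension} by
\[
|\iota|\triangleq2-m-\tfrac12m_X-(1-\alpha)m_w .
\]
By uniqueness,
\begin{equation}\label{flow}
F_I=\cN,\qquad F_{i-1}[\Phi]=F_i\big[\Phi+Z_i+J_iF_{i-1}[\Phi]\big].
\end{equation}
A type with $m_w=m''=0$ is called \emph{bulk}, and any other type is called \emph{layer}. Bulk terms do not depend on $(s,t,d)$.

\subsubsection{Sizes of functionals}

Let $\cF$ be a random polynomial functional of type $\iota$, such as $F_j^\iota$ or $\delta F_j^\iota$. A \emph{representation of $\cF$ at scale $j$} is a finite sum $\sum_lW_l\,\Pi_l[\Phi]$ with these properties:
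\begin{itemize}
\item each $W_l$ is a random trigonometric polynomial on $\MM$;
\item each $\Pi_l[\Phi]$ is a product of deterministic space-time translates of $m$ components of $\varphi$ and $m'$ components of $(\varphi_\chi,\varphi_\gamma)$;
\item for all $\Phi\in\cV_j$, the sum and $\cF[\Phi]$ have the same Fourier coefficients at every $(\omega,k)\in\mathfrak B_{j+1}$ with $k\neq0$.
\end{itemize}
Expand the noise on $\MM$ in independent real standard Gaussian Fourier coordinates. In the bulk case we require $W_l$ to be a polynomial in finitely many of them. Its derivative $DW_l$ is then a random operator from Euclidean space to $L^2(\MM)$, with operator norm $\|DW_l\|$. Define
\[
|W|_j\triangleq\begin{cases}\|W\|_\infty+K^{5/2}\|DW\|&\text{in the bulk case},\\[2pt] \sup_{s,t,d}\big(\|W\|_\infty+K^2\|W\|_{L^1_tL^\infty_x}\big)&\text{in the layer case}.\end{cases}
\]
These norms are translation invariant. They satisfy $|WW'|_j\lesssim|W|_j|W'|_j$, where a product is bulk if both factors are bulk and is layer otherwise. We write $\cF\prec_j\fa$ if, for all $p$ and $\kappa$, there is a representation at scale $j$ with
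\[
\sum_l\big\||W_l|_j\big\|_{L^p(\Omega)}\leq C_{p,\kappa,\iota}(K/\eps)^\kappa\fa .
\]

\begin{lemma}\label{lowering}
Let $i\geq j$ and $\cF\prec_i\fa$. In the layer case, $\cF\prec_j(K_j/K_i)^2\fa$. In the bulk case, $\E\cF\prec_j\fa$ and $\cF-\E\cF\prec_j(K_j/K_i)^{5/2}\fa$. In these conclusions the loss is $(K_i/\eps)^\kappa$.
\end{lemma}

\begin{proof}
A representation at scale $i$ is also one at scale $j$. For $\Phi\in\cV_j$, the spectrum of $\Pi_l[\Phi]$ lies in $(m+m')\mathfrak B_j$. So we may replace each coefficient $W$ by $PW$, where $P=P_{\leq j+j'}$ and $j'$ depends only on $m+m'$. The kernel of $P$ has norms $O(1)$ in $L^1$, $O(K_j^2)$ in $L^\infty_tL^1_x$, and $O(K_j^{5/2})$ in $L^2$.

In the layer case this gives $|PW|_j\lesssim K_j^2\sup_{s,t,d}\|W\|_{L^1_tL^\infty_x}\leq(K_j/K_i)^2|W|_i$.

In the bulk case, $\E\cF$ has the coefficients $\E W$, and $|\E W|_j\leq\E|W|_i$. At each point of $\MM$, the gradient of $PW$ in the Gaussian coordinates has length $\lesssim K_j^{5/2}\|DW\|$. Lemma \ref{gauss}(1) and Bernstein's inequality yield
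\[
\big\|\,\|P(W-\E W)\|_\infty\big\|_{L^p(\Omega)}\lesssim K_j^{5/p}K_j^{5/2}\big\|\,\|DW\|\,\big\|_{L^p(\Omega)} .
\]
Since $\|DPW\|\leq\|DW\|\leq K_i^{-5/2}|W|_i$ and $p$ is arbitrarily large, the claim follows.
\end{proof}

\subsubsection{Bounds on the effective force}

\begin{lemma}\label{force}
For $I$ large enough, every type $\iota$ and $0\leq j\leq I$,
\[
F_j^\iota\prec_jK^{|\iota|},\qquad\delta F_j^\iota\prec_jK^{|\iota|}(\eps K)^\theta .
\]
\end{lemma}

\begin{proof}
We use induction on the degree and, for fixed degree, downward induction on $m+m'$. Put $V_i\triangleq F_{i-1}-F_i$, so that
\begin{equation}\label{sum}
F_j^\iota=\cN^\iota+\sum_{j<i\leq I}V_i^\iota .
\end{equation}
We first show that
\begin{equation}\label{increment}
V_i^\iota\prec_{i-1}K_i^{|\iota|},\qquad\delta V_i^\iota\prec_{i-1}K_i^{|\iota|}(\eps K_i)^\theta .
\end{equation}

For $\Phi\in\cV_{i-1}$, all terms of $\Psi\triangleq\Phi+Z_i+J_iF_{i-1}[\Phi]$ lie in $\cV_i$. In \eqref{flow} we may therefore replace $F_i$ by its representations. We may also replace the inner $F_{i-1}$, because the symbol of $J_i$ is supported in $\mathfrak B_i\cap\{k\neq0\}$. On trigonometric polynomials of bounded degree, $J_i$ equals a Riemann sum of translations with total mass $\prec K_i^{-1}$, by \eqref{Jbound}.

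Expanding the products gives a representation of $V_i^\iota$. In each of its terms, at least one factor $\Phi$ has been replaced by $Z_i$ or by $J_iF_{i-1}[\Phi]$. If some factor is replaced by $J_iF_{i-1}[\Phi]$, all the functionals involved have lower degree than $\iota$. Otherwise the outer functional has the same degree and a larger $m+m'$. So the induction hypothesis applies.

By Lemma \ref{linear}, inserting $P_iX$, $P_iw$, $P_i(\chi,\gamma)$ or $J_iF^{\iota'}_{i-1}$ multiplies the size by $K_i^{1/2}$, $K_i^\alpha$, $1$ or $K_i^{|\iota'|-1}$, respectively. These exponents are exactly the changes in the dimension. This proves the first bound in \eqref{increment}. For the second, write
\begin{gather*}
\delta V_i[\Phi]=\big(\delta F_i[\Psi]-\delta F_i[\Phi]\big)+\big(F_i'[\Psi]-F_i'[\Psi']\big),\\
\Psi-\Psi'=\delta Z_i+(\delta J_i)F_{i-1}[\Phi]+J_i'\,\delta F_{i-1}[\Phi],
\end{gather*}
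and telescope the products in the last bracket. Every term then contains exactly one difference, which supplies the factor $(\eps K_i)^\theta$.

It remains to sum \eqref{increment} in \eqref{sum} by means of Lemma \ref{lowering}. Each series below is geometric with a strictly negative exponent. It therefore absorbs the losses $K_i^\kappa$ and is dominated by its first term.

\emph{Layer terms.} Here $\cN^\iota=0$. The degree is at least two, so $|\iota|\leq2\alpha$. The series $\sum_{i>j}K_i^{|\iota|+\theta-2}$ converges because $\theta<2-2\alpha$.

\emph{Centered bulk terms.} Here $|\iota|\leq1$, and $\sum_{i>j}K_i^{|\iota|+\theta-5/2}$ converges. This bounds $F_j^\iota-\E F_j^\iota$ and its difference.

\emph{Means of bulk terms.} If $m_X$ is odd, then $\E F_j^\iota=0$. If $m=0$, then $\E F_j^\iota[\Phi]$ depends on time only, by translation invariance, so it is represented by zero. Let $m\geq1$ and let $m_X$ be even. Unless $(m,m_X)$ is $(2,0)$ or $(1,2)$, we have $\cN^\iota=0$ and $|\iota|\leq-1$. Then $\sum_{i>j}K_i^{|\iota|+\theta}$ converges because $\theta<1$.

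For $(m,m_X)=(2,0)$, the functional is $\varphi_\chi N(\varphi,\varphi)$ for both schemes and all $j$. For $(m,m_X)=(1,2)$, equation \eqref{effective} gives
\begin{align*}
F_j^\iota[\Phi]={}&4\varphi_\chi N\big(X_{>j},J_{>j}N(X_{>j},\varphi_\chi\varphi)\big)+2\varphi_\chi N\big(\varphi,J_{>j}(\varphi_\chi N(X_{>j},X_{>j}))\big)\\
&+(\varphi_\chi^2\mathbf c+\varphi_\chi\varphi_\gamma)\varphi .
\end{align*}
The second term has mean zero, since $J$ annihilates functions of time. Thus
\[
\E F_j^\iota[\Phi]=\varphi_\chi(\Sigma_j+\mathbf c)(\varphi_\chi\varphi)+\varphi_\chi\varphi_\gamma\varphi,
\]
where
\begin{equation}\label{Sigma}
\Sigma_j\psi\triangleq4\,\E\,N\big(X_{>j},J_{>j}N(X_{>j},\psi)\big).
\end{equation}
Here $|\iota|=0$ and $\varphi_\chi\varphi\in\cV_{j+1}$, so both bounds follow from Lemma \ref{self}.
\end{proof}

\subsubsection{Proof of Proposition \ref{key}}

Take $\Phi=(\sum_n\varphi^n,P_{\leq j_0}\chi,P_{\leq j_0}\gamma)$, and give $\varphi^n$ the degree $n$. For the moment, let $F^n$ be the part of degree $n$ of $F\triangleq F_{j_0}[\Phi]$. By \eqref{flow},
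\[
F=F_j[\Phi_j],\qquad\Phi_j\triangleq\Phi+\sum_{j_0<i\leq j}(Z_i+J_iF)\in\cV_j .
\]
The last two entries of $\Phi_j$ are $P_{\leq j}(\chi,\gamma)$. They are bounded, and their differences are $\prec1\wedge\eps K$. Let $\varphi_j^n$ be the part of degree $n$ of the first entry. We prove \eqref{Fbound} by induction on $n$, together with
\begin{equation}\label{phij}
\|\varphi_j^n\|_\infty+(\eps K)^{-\theta}\|\delta\varphi_j^n\|_\infty\prec M(K/M)^\alpha\lambda^n .
\end{equation}

For $n=1$, \eqref{phij} follows from \eqref{hyp} and Lemma \ref{linear}. For $n\geq2$, $F^n$ is a sum of terms in which some $F_j^\iota$ acts on $\varphi_j^{n_1},\dots,\varphi_j^{n_m}$, with $n=n_1+\dots+n_m+m_X+m_w$ and all $n_l<n$. By Lemma \ref{force}, the projection $P^\circ_{\leq j+1}$ of such a term is
\[
\prec K^{|\iota|}M^m(K/M)^{\alpha m}\lambda^{n-m_X-m_w}\leq M^2(K/M)^{2\alpha}\lambda^n .
\]
Here we used $|\iota|+\alpha m\leq2\alpha$ and $M^{|\iota|+m}\leq M^2\lambda^{m_X+m_w}$. Telescoping gives the bound on the difference. This is \eqref{Fbound}. Then \eqref{phij} follows from $\varphi_j^n=\varphi^n+\sum_{j_0<i\leq j}J_iF^n$, because $2\alpha-1<\alpha$.

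Now let $I\to\infty$. The functions $X,w,\chi,\gamma$ are bounded, and $P_{\leq I}$ is an approximate identity. So for every value of the parameters, the present $F^n$ converges in each $L^p(\MM)$, $p<\infty$, to the $F^n$ of \eqref{expansion}. Fatou's lemma carries \eqref{Fbound} and \eqref{phij} to the limit.

Finally we prove \eqref{Ybound}. Lemma \ref{linear} gives $\|Y^1\|_\infty\prec M\lambda+\eps^{-2\alpha}\lesssim\eps^{-3}\lambda$. For $n\geq2$, take $K\approx\eps^{-3}$ and write $Y^n=\varphi_j^n+P_{>j}JF^n$. By \eqref{phij}, \eqref{Jbound} and induction,
\[
\|Y^n\|_\infty\prec K\lambda^n+K^{-1}(K^2\lambda^n+K\lambda^{n-2})\lesssim K\lambda^n,
\]
since $\lambda^{-2}\leq M\leq K$. \qed

\subsection{Conclusion of the proof of Theorem \ref{main}}

Let $(y,\tau)$ be given by Proposition \ref{construction}, and put $v\triangleq y-\bar\cL d_0-\bar O^0$. It suffices to work, for fixed integers $T$ and $R$, on the event where
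\[
\sigma<T\quad\text{and}\quad\|y_0\|_{-\alpha}+\sup_{[0,\sigma]}\|v\|_{-\alpha}\leq R-2 .
\]
Let $z\geq\alpha$, and let $\kappa<\vartheta(\alpha)$ be small. Apply Proposition \ref{shadow} to the pairs $(\fr_q,\fr_{q+1})$, use Proposition \ref{construction}(3), and sum over $q$. For large $q$ we obtain
\begin{equation}\label{refrate}
\sup_{[0,\sigma]}\|v_q[d_0]-v\|_{-z}\lesssim(1+\Gamma)2^{-q(\vartheta(z)-\kappa)}.
\end{equation}

\emph{Part (2).} Choose $q=q(\eps)$ with $\frac\eps2<2^{-q}\leq\eps$. Then $\fr_q$ and the scheme \eqref{scheme} form an $\eps$-pair. Work on its event from Proposition \ref{shadow}, and let $v^\eps$ be the nonlinear part of $y^\eps$. Let $t\leq\sigma$ be any time up to which $v^\eps$ exists and $\|v^\eps\|_{-\alpha}\leq R$. For $\eps$ below a random threshold, \eqref{shadowbound}, Proposition \ref{construction}(3) and \eqref{refrate} give
\begin{equation}\label{nonlinear}
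\sup_{[0,t]}\|v^\eps-v\|_{-z}\lesssim(1+\Gamma)\eps^{\vartheta(z)-\kappa}+\Gamma\|y_0^\eps-y_0\|_{-\alpha}.
\end{equation}
With $z=\alpha$ this shows that $\|v^\eps\|_{-\alpha}\leq R-1$ on $[0,t]$. By continuity, $y^\eps$ exists on $[0,\sigma]$ and \eqref{nonlinear} holds with $t=\sigma$.

The stochastic convolutions are compared by \eqref{OU}. For $z>\alpha+\kappa$, Lemma \ref{linear} gives
\[
\sup_{[0,T]}\|l^\eps\|_{-z}\lesssim\eps^{(z-\alpha)\wedge1-\kappa}+\|y_0^\eps-y_0\|_{-\alpha}.
\]
Adding the three bounds proves \eqref{rate}. The exceptional events that depend on $\eps$ have probability $O(\eps^p)$ for every $p$. The almost sure statement thus follows from the Borel-Cantelli lemma.

\emph{Part (1).} For $q\geq q(\eps)$, let $\fr_q^\eps$ be $\fr_q$ with its noise multiplier replaced by $H_\eps$. Then $(\fr_q^\eps,\fr_{q+1}^\eps)$ is a $2^{-q}$-pair, and $(\fr_{q(\eps)},\fr^\eps_{q(\eps)})$ is an $\eps$-pair. With probability $1-O(\eps^p)$, Proposition \ref{shadow} with radius $R+1$ applies to all of them.

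Apply it successively from $\fr_q^\eps$ down to $\fr_{q(\eps)}$. The errors form a geometric series. The preceding argument therefore gives \eqref{nonlinear}, with $t=\sigma$ and $y_0^\eps=y_0$, for the nonlinear part of $\fr_q^\eps$, uniformly in $q$.

For fixed $\eps$ the noise in \eqref{mollified} is smooth in space, so the classical contraction argument in the norm $\sup_tt^{\alpha'/2}\|\cdot\|_\infty$, $\alpha<\alpha'<1$, applies. It shows that the solutions of $\fr_q^\eps$ converge to $\bar y^\eps$ in $\cC^{-\alpha'}$ as $q\to\infty$, for as long as $\bar y^\eps$ exists. It also shows that $\bar y^\eps$ exists for as long as it stays bounded in $\cC^{-\alpha}$. The bound passes to the limit by lower semicontinuity. Since $\bar y^\eps$ and $y$ have the same free evolution, part (1) follows from this bound and \eqref{OU}.

\emph{Part (3).} Let $\max\{\frac12,2\alpha-1\}<\alpha'<\alpha$. The functions $\hat y_q[d_0]$ do not depend on the exponent. Hence $\tau(\alpha')\leq\tau(\alpha)$, and the two limits agree before $\tau(\alpha')$. Suppose that $\tau(\alpha')<\tau(\alpha)$. Restart at a time $s$ shortly before $\tau(\alpha')$ and use Proposition \ref{construction}(1) with $z_0=\alpha'$. Since the heat flow is smoothing, $y$ is bounded in $\cC^{-\alpha'}$ near $\tau(\alpha')$, a contradiction. Finitely many such steps connect any two exponents in $(\frac12,1)$. Letting $\alpha\searrow\frac12$ in part (2) completes the proof. \qed

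\section{Proof of Theorem \ref{lower}}\label{sec3}

\subsection{The missing modes}

Take $\Lambda\in[4/\eps,8/\eps)$, so that $\Delta_\ell y^\eps=0$. Apply Proposition \ref{construction}(1) with $\alpha<\frac58$ and $z_0=\frac14$. For fixed $t>0$, on the event $\{t\leq t_0\wedge\sigma\}$,
\[
\|\Delta_\ell(y(t)-\bar O^0(t))\|_\infty=O(\Lambda^{1/4}).
\]
The quantity $\|\Delta_\ell\bar O^0(t)\|_{L^2}^2$ has variance $O(\Lambda^{-1})$. For large $\Lambda$ its mean is $\gtrsim\Lambda$, with a constant independent of $t$. On this event, therefore, $\mathcal E_z(\eps)\gtrsim\Lambda^{1/2-z}$ outside a set whose probability tends to zero. Letting $t\searrow0$ proves part (1).

\subsection{The eddy viscosity}

By part (1) and Theorem \ref{main}, it remains to show that $\mathbb P(\mathcal E_z(\eps)\geq\eps^{1+\kappa})\to1$ for all $z\geq\frac32$ and $\kappa>0$.

Consider the $\eps$-pair of spectral schemes with parameters $\eps$ and $\eps^2$. Fix a small $\zeta>0$ and take
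\[
M=2^{j_0}\approx\eps^{-\zeta},\qquad s=0,\qquad t=M^{-2},\qquad T=1,\qquad\beta=\alpha .
\]
Use the data $(y_0,\psi)$ with $\|\psi\|_\cX\leq1$. The drifts vanish. The Picard terms
\[
U^1\triangleq X+w,\qquad U^n\triangleq JF^n,\qquad F^n=\chi\sum_{n_1+n_2=n}N(U^{n_1},U^{n_2}),
\]
are the $Y^n$ of \eqref{expansion} for the choice $\varphi^n=P_{\leq j_0}U^n$.

\emph{Step 1: reduction to the cubic terms.} We check \eqref{hyp} by induction. The two schemes coincide on the modes $|k|\leq2M$. Hence $\delta\varphi^1=0$, and $\|\varphi^1\|_\infty\prec M^\alpha=M\lambda$.

For $n\geq2$ we may use \eqref{Fbound}. Let $\rho_M(r)\triangleq\rho(M^2r)$, so that $F^n=\rho_MF^n$. For $j>j_0+2$, the function $S_{j_0}P_jF^n$ has only time frequencies $|\omega|\geq4^{j-1}$. Therefore
\[
P^\circ_{\leq j_0}F^n=P_{\leq j_0}\Big(\rho_MP^\circ_{\leq j_0+2}F^n+\sum_{j>j_0+2}\big((1-\Theta_{j-2})\rho_M\big)P_j^\circ F^n\Big).
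\]
Since $\|(1-\Theta_{j-2})\rho_M\|_{L^1}\lesssim M^{-2}(M/K)^4$, we get $\|P^\circ_{\leq j_0}F^n\|_{L^1_tL^\infty_x}\prec\lambda^n$. By \eqref{Gbound}, the kernel of $S_{j_0+1}J$ has $L^\infty_tL^1_x$ norm $\prec M$. Thus $\|\varphi^n\|_\infty\prec M\lambda^n$. The same argument applied to $\delta F^n$ gives the other half of \eqref{hyp}.

Now \eqref{hyp} and \eqref{high}, with $\alpha$ close to $\frac12$ and $\theta$ close to $1$, give
\begin{equation}\label{picard}
\|\Delta_{j_0}\delta U^n\|_\infty\prec\eps M^{2-n/2}.
\end{equation}
Let $U\triangleq\sum_{n\leq n_*}U^n$, with $n_*$ so large that \eqref{residual} holds. With probability tending to one, the contraction in the proof of Proposition \ref{shadow} gives a $\psi$ with $\psi=-\cR[\psi]$ and $\|\psi\|_\cX\leq\eps^5$. Then $U[\psi]$ is the exact solution of the unforced scheme on $[0,t]$. By \eqref{Ybound} and Lemma \ref{cauchy}, it differs from $U[0]$ by $\prec\eps^2$.

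From now on we take $\psi=0$. Since $\Delta_{j_0}\delta U^1=0$, the bound \eqref{picard} for $n\geq4$ shows that, on this event,
\begin{equation}\label{reduction}
\big\|\Delta_{j_0}\big(y^\eps-y^{\eps^2}-\delta U^2-\delta U^3\big)(t)\big\|_\infty\prec\eps .
\end{equation}

\emph{Step 2: the cubic terms.} We pass to the Els\"asser variables $y^\pm=u\pm b$ \cite{E50}. The quadratic term in the equation for $y^\pm$ is $-\frac12\cP\operatorname{div}(y^\pm\otimes y^\mp)$. The noises $\xi_u\pm\xi_b$ are independent, with intensities $2(1\pm\varrho)$. Write $U^\pm\triangleq(U^1)^\pm$ and
\[
\mathcal B(a_1,a_2)(t')\triangleq-\frac12\int_0^{t'}e^{(t'-r)\Delta}Q\cP\operatorname{div}(a_1\otimes a_2)(r)\,dr .
\]
On $[0,t]$ we have $(U^2)^-=\mathcal B(U^-,U^+)$ and
\[
(U^3)^-=\mathcal B\big(\mathcal B(U^-,U^+),U^+\big)+\mathcal B\big(U^-,\mathcal B(U^+,U^-)\big).
\]
Since $u_0+b_0=0$, the field $U^+$ is centered Gaussian. It is independent of $U^-$. Consider
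\[
\mathcal D\triangleq(2\pi)^{-3}\int_{\TT^3}\Delta_{j_0}(\delta U^2+\delta U^3)^-(t)\cdot\Delta_{j_0}U^-(t)\,dx .
\]
Terms that are odd in $U^+$ have mean zero, so only the first term of $(U^3)^-$ contributes to $\E\mathcal D$. In Fourier variables,
\begin{multline}\label{eddy}
\E\mathcal D=\frac14\sum_p\Delta_{j_0}(p)^2\sum_{\frac1{2\eps}<|k|\leq\frac1{2\eps^2}}\int_0^t\!\!\int_0^{r'}e^{-(t-r')|p|^2-(r'-r)|p+k|^2}\\
\times c_k^+(r,r')\,|\cP(k)p|^2\operatorname{tr}\big(\cP(p+k)\mathsf m_p(r)\big)\,dr\,dr' .
\end{multline}
Here $\Delta_{j_0}(p)$ is the symbol of $\Delta_{j_0}$, and
\begin{align*}
c_k^\pm(r,r')&\triangleq\frac{1\pm\varrho}{(2\pi)^3|k|^2}\big(e^{-(r'-r)|k|^2}-e^{-(r'+r)|k|^2}\big),\\
\mathsf m_p(r)&\triangleq\E\big[\hat U^-(r,p)\hat U^-(t,p)^*\big]=4e^{-(t+r)|p|^2}\hat u_0(p)\hat u_0(p)^*+c_p^-(r,t)\cP(p).
\end{align*}
The matrix $\mathsf m_p(r)$ is Hermitian and nonnegative, so every term of \eqref{eddy} is nonnegative.

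We keep only $\frac1{2\eps}<|k|\leq\frac1\eps$ and $\frac t2\leq r\leq r'\leq(r+\eps^2)\wedge t$. This time region has area $\gtrsim M^{-2}\eps^2$. On it, the exponential is $\gtrsim1$ and $c_k^+\gtrsim\eps^2$. The directions of $k$ are asymptotically uniform on the sphere and $|p|\ll|k|$, so
\[
\sum_{\frac1{2\eps}<|k|\leq\frac1\eps}|\cP(k)p|^2\,\cP(p+k)\gtrsim\eps^{-3}M^2\operatorname{Id}.
\]
Either hypothesis of the theorem gives $\sum_p\Delta_{j_0}(p)^2\operatorname{tr}\mathsf m_p(r)\gtrsim M$. Altogether, $\E\mathcal D\gtrsim\eps M$.

\emph{Step 3: conclusion.} The variable $\mathcal D$ is a polynomial of degree at most four in the noise. By Lemma \ref{gauss}(2), $|\mathcal D|\geq\eps M^{7/8}$ with probability tending to one. Since $\|\Delta_{j_0}U^-(t)\|_\infty\prec M^{1/2}$, it follows that
\[
\|\Delta_{j_0}(\delta U^2+\delta U^3)(t)\|_\infty\geq\eps M^{1/4}
\]
with probability tending to one. By \eqref{reduction}, and because $t\to0$, we then have $\mathcal E_z(\eps)+\mathcal E_z(\eps^2)\geq\eps M^{-z}$. Theorem \ref{main} gives $\mathbb P(\mathcal E_z(\eps^2)\leq\eps^{3/2})\to1$. As $\zeta$ is arbitrarily small, the proof is complete. \qed

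\section{Appendix}

\subsection{Preliminaries}

\begin{lemma}\label{gauss}
Let $W$ be a real polynomial in finitely many independent standard Gaussian variables.
\begin{enumerate}
\item {\rm(\cite[Theorem 2.2]{P86})} For $1\leq p<\infty$, $\|W-\E W\|_{L^p}\leq C_p\|\,|\nabla W|\,\|_{L^p}$.
\item {\rm(\cite[Theorem 8]{CW01})} If $W\neq0$ has degree at most $n$, then $\mathbb P(|W|\leq a\,\E|W|)\leq Cna^{1/n}$ for all $a>0$.
\end{enumerate}
The constants do not depend on the number of variables, so {\rm(2)} extends to $L^2$ limits of such polynomials.
\end{lemma}

\begin{lemma}[Cauchy's estimate]\label{cauchy}
A holomorphic map between complex Banach spaces that is bounded by $a$ on the ball of radius $2r$ is $(a/r)$-Lipschitz on the ball of radius $r$.
\end{lemma}

We also use two classical facts about multipliers. First, consider a symbol in at most four variables which, after a rescaling of the coordinates, is supported in a fixed ball and has $C^4$ norm $O(1)$. By Poisson summation, its kernel on the torus has $L^1$ norm $O(1)$. Second, the kernel of $Q_\eps$ has $L^1$ norm $O(\log^3\frac2\eps)$.

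\subsection{Detailed computations}

\begin{lemma}\label{linear}
For every $\kappa>0$, the kernels of a scheme satisfy
\begin{gather}
\|\Delta_\ell G(r)\|_{L^1(\TT^3)}\lesssim\Lambda^\kappa e^{-cr\Lambda^2},\qquad\|\Delta_\ell B\|_{L^1(\TT^3)}\lesssim\Lambda^{1+\kappa},\label{Gbound}\\
\|\Delta_\ell P_jJ\|_{L^1(\MM)}\lesssim\Lambda^{1+\kappa}K^{-2},\qquad\|P_jJ\|_{L^1(\MM)}\lesssim K^{\kappa-1}.\label{Jbound}
\end{gather}
Moreover $\|\Delta_\ell X\|_\infty\prec\Lambda^{1/2}$, $\|\Delta_\ell w\|_\infty\prec\Lambda^\alpha$, and
\[
|P_jX|_j\prec K^{1/2},\qquad|P_jw|_j\prec K^\alpha,\qquad|P_j\chi|_j+|P_j\gamma|_j\lesssim1,
\]
with the bulk norm for $X$ and the layer norm for the others. For an $\eps$-pair, the differences satisfy the same bounds with an extra factor $1\wedge\eps\Lambda$, or $1\wedge\eps K$ where no $\Lambda$ appears. In \eqref{Gbound}, $\fs'$ may be replaced by the exact operators.
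\end{lemma}

\begin{proof}
The block $\Delta_0$ contains finitely many modes and is treated mode by mode. Let $\ell\geq1$. On the support of $\Delta_\ell$ within $\{|\eps_\fs k|_\infty\leq2\}$, the derivatives of order $l\leq4$ of the symbols of $A$, $B$ (without $Q$) and $e^{-rA}$ are, respectively,
\[
O(\Lambda^{2-l}),\qquad O(\Lambda^{1-l}),\qquad O(\Lambda^{-l}e^{-cr\Lambda^2}).
\]
The projection $Q$ affects the block only if $\Lambda>1/(2\eps_\fs)$, so it costs at most $\Lambda^\kappa$. This proves \eqref{Gbound}. If $\eps\Lambda\leq\frac12$, neither projection acts, and the conditions on $f$ and $g$ give the differences an extra factor $\eps\Lambda$. Otherwise we use the triangle inequality.

The same symbol bounds show that $r\mapsto\Delta_\ell G(r)\in L^1(\TT^3)$ has total variation $\lesssim\Lambda^\kappa$. For $j\geq1$, write $P_j=\Theta_j\Delta_j+(\Theta_j-\Theta_{j-1})S_{j-1}$. For the first summand we use the decay in \eqref{Gbound}. The kernel of $\Theta_j-\Theta_{j-1}$ has mean zero and first absolute moment $O(K^{-2})$, so for the second summand we use the total variation. Thus
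\[
\|\Delta_\ell P_jG\|_{L^1(\MM)}\lesssim\Lambda^\kappa K^{-2},
\]
which is immediate for $j=0$. The operator vanishes for $\ell>j+1$, and \eqref{Jbound} follows. The differences are treated in the same way.

Next, $X$ is obtained from $\xi$ by the multiplier $(\ii\omega+A(k))^{-1}H(k)\cP(k)$. On the support of $\Delta_\ell P_j$ this multiplier is $O(K^{-2})$, and its difference is $O(K^{-2}(1\wedge\eps\Lambda))$. Hence $\|DP_jX\|\lesssim K^{-2}$, and $\Delta_\ell P_jX$ has pointwise variance $O(\Lambda^3K^{-2})$. Gaussian moments and Bernstein's inequality give $\|\Delta_\ell P_jX\|_\infty\prec\Lambda^{3/2}K^{-1}$. Summing over $\ell$ or over $j$ gives the claims on $X$ and $\delta X$.

The function $w$ is the image under $G$ of a measure in time whose $\ell$-th block has total mass $\prec\Lambda^\alpha$ in $L^\infty(\TT^3)$. The claims on $w$ and $\delta w$ follow from the $L^\infty_tL^1_x$ and $L^1(\MM)$ bounds on the blocks of $G$.

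Finally, $\chi$ has total variation at most $2$, so $\|P_j\chi\|_{L^1}\lesssim K^{-2}$. By \eqref{gamma} below, $\|P_j\gamma\|_{L^1}\lesssim K^{-2}(1\wedge\eps_\fs K)$. Bernstein's inequality gives the supremum bounds.
\end{proof}

\begin{lemma}\label{self}
For each scheme there is a constant linear map $\mathbf c$ such that $\gamma\triangleq1_{[0,T]}(C-\mathbf c)$ satisfies
\begin{equation}\label{gamma}
|\mathbf c|+\|\gamma\|_\infty\lesssim1,\qquad\|\gamma\|_{L^1}\lesssim\eps_\fs,\qquad\|\gamma(\cdot+r)-\gamma\|_{L^1}\lesssim|r|\wedge\eps_\fs|r|^{1/2}.
\end{equation}
Let $\theta\in[0,1)$, let $I$ be large depending on the $\eps$-pair, and let $0\leq j\leq I$. With $\Sigma_j$ as in \eqref{Sigma}, the operators $\Sigma_j+\mathbf c$ and $\delta(\Sigma_j+\mathbf c)$ act on $\cV_{j+1}$ as finite combinations of translations, of total mass $\prec1$ and $\prec(\eps K)^\theta$ respectively.
\end{lemma}

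\begin{proof}
Write $X=\sum_kX^k(t)e^{\ii k\cdot x}$. The covariance $\E[X^{-k}(r)\otimes X^k(0)]$ is even in $k$ and is $O(|k|^{-2})$. Its difference is $O(|k|^{-2}(1\wedge\eps|k|))$. With $B(\cdot)$ denoting the symbol without $Q$, define
\[
\mathsf s_k(\omega,p)\mathsf v\triangleq4\int_0^Te^{-\ii\omega r}\,\E\,N\big(X^{-k}(r),e^{-rA(k+p)}B(k+p)N(X^k(0),\mathsf v)\big)\,dr
\]
and $\mathbf c\triangleq-\sum_k\mathsf s_k(0,0)$.

We have $B(k)+B(-k)=O(\eps_\fs|k|^2)$, while all other factors are even in $k$. After pairing $k$ with $-k$, the integrands in $\mathbf c$ and in \eqref{drift} are therefore $O(\eps_\fs e^{-cr|k|^2})$. Consequently
\begin{equation}\label{parity}
|\mathsf s_k(0,0)+\mathsf s_{-k}(0,0)|\lesssim\eps_\fs|k|^{-2},\qquad|\partial_tC(t)|\lesssim\eps_\fs(t+\eps_\fs^2)^{-3/2}.
\end{equation}
The covariance of $X^k$ is the $3T$-periodization of the stationary one, so the two differ by $O(e^{-c|k|^2})$ on $[0,T]$. Hence $C(T)-\mathbf c=O(\eps_\fs)$ and $|\gamma(t)|\lesssim\eps_\fs(t+\eps_\fs^2)^{-1/2}$. Together with \eqref{parity}, this gives \eqref{gamma}.

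Let $\Sigma_j^k$ be the contribution of the mode $k$ to $\Sigma_j$. Suppose that $|k|>8K$ and $H(k)\neq0$. For $|p|\leq4K$, the point $k+p$ lies in the cube of $Q$, and neither $k$ nor $k+p$ lies in the support of $S_j$. So on $\cV_{j+1}$, the symbol of $\Sigma_j^k$ tends to $\mathsf s_k$ as $I\to\infty$. There are finitely many such $(j,k)$. For large $I$, up to an operator of mass at most $\eps$, we thus have on $\cV_{j+1}$
\[
\Sigma_j+\mathbf c=\sum_{|k|\leq8K}\Sigma_j^k-\sum_{|k|\leq8K}\mathsf s_k(0,0)+\sum_{|k|>8K}\big(\mathsf s_k-\mathsf s_k(0,0)\big).
\]

The kernel of the first sum is the kernel of $J_{>j}$ multiplied by a covariance function of size $\sum_{|k|\leq8K}|k|^{-2}\lesssim K$. By \eqref{Jbound}, its mass is $\prec1$, and the mass of its difference is $\prec(\eps K)^\theta$.

The second sum is $O(1\wedge\eps_\fs K)$ for each scheme, by \eqref{parity}.

In the third sum, for $|p|\leq6K$ and $l+l'\leq4$,
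\[
|\partial_\omega^l\nabla_p^{l'}\mathsf s_k|\lesssim|k|^{-3-2l-l'},
\]
and $\delta\mathsf s_k$ has an extra factor $1\wedge\eps|k|$. Multiply by a smooth cut-off that equals one on $\mathfrak B_{j+1}$ and is supported in $\{|p|\leq6K,\ |\omega|\leq9K^2\}$, and rescale. This shows that $\mathsf s_k-\mathsf s_k(0,0)$ acts on $\cV_{j+1}$ with mass $\lesssim K|k|^{-4}$. Now
\[
K\sum_{|k|>8K}|k|^{-4}\lesssim1,\qquad K\sum_{|k|>8K}|k|^{-4}(\eps|k|)^\theta\lesssim(\eps K)^\theta .
\]
On $\cV_{j+1}$ all these convolutions equal Riemann sums, which finishes the proof.
\end{proof}

\subsection{Table of essential notations}

\begin{center}
\begin{tabular}{ll}
\hline
Symbols & Location\\
\hline
$Q_\eps,A_\eps,B_\eps,H_\eps$; $C_\eps$ & Definition \ref{def}; \eqref{drift}\\
$\eps$-pair, $\delta$, $\prec$, $d$, $v[d]$, $X$, $w$, $G$, $J$, $P_j$, $\cV_j$ & Section 2.1.1\\
$M$, $\lambda$, $Y^n$, $F^n$ & \eqref{expansion}\\
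$\vartheta(z)$; $\fr_q$ & Sections 2.1.2; 2.1.3\\
$F_j^\iota$, $|\iota|$; $|\cdot|_j$, $\prec_j$ & Sections 2.2.1; 2.2.2\\
$\Sigma_j$; $\mathbf c,\gamma$ & \eqref{Sigma}; Lemma \ref{self}\\
\hline
\end{tabular}
\end{center}

\end{document}
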